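\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Normal forms and equivalence in $\C^2$]{An elementary proof of the classification of finite type hypersurfaces in $\C^2$ by normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kol\'a\v r's theorem that Levi degenerate real analytic hypersurfaces of finite type in $\C^2$ are locally equivalent exactly when their normal forms agree. The normal forms come from a dimension count. The convergence of formal equivalences, previously taken from the general theory of formal CR mappings, is reduced to the convergence of formal branches of plane curves.
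\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $M^*$ be real analytic hypersurfaces in $\C^2$ through points $p$ and $p^*$. The local equivalence problem, which goes back to Poincar\'e, asks when a local biholomorphism takes $(M,p)$ to $(M^*,p^*)$. At Levi nondegenerate points it was solved by Cartan \cite{C}, and by Chern and Moser \cite{CM} in terms of normal forms. Kol\'a\v r \cite{Ko1} constructed normal forms at all remaining points of finite type in the sense of Kohn \cite{K}, and proved that two hypersurfaces are equivalent if and only if their normal forms are equal. Our purpose is to give a simpler proof of this theorem, with the same normal form conditions.

The known proof has two parts. In the first, the linearized transformation law is expanded to third order and the resulting inhomogeneous systems are solved for three kinds of models. Kossovskiy and Zaitsev \cite{KZ} treat a modified normal form in the same way. The normal forms can diverge \cite{Ko2}, so a second part is needed: every formal equivalence converges. For this \cite{Ko1} invokes a theorem of Baouendi, Ebenfelt and Rothschild \cite{BER}, whose proof rests on a polynomial reflection identity, obtained by elimination, and on iterated Segre mappings. The later arguments of Mir \cite{M1,M2} use Artin's approximation theorem \cite{A} and the theorem that convergence descends along maps of full generic rank (see \cite{EH}). These convergence results hold in all dimensions, and are much more general than what is needed here.

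We simplify both parts. In each weight there are as many normal form conditions as unknowns, so it suffices to show that a kernel is zero. One lemma, common to all models, reduces this to a question about three complex numbers. For convergence, we restrict the map to the curves $w=cz^k$, where $k$ is the type. On each curve one differentiation produces a single analytic equation for a single series in one variable, and Baire's theorem puts the curves together. Beyond linear algebra, the whole proof uses only the implicit function theorem, Cauchy's estimates and Baire's theorem.

Several ingredients are borrowed. The induction on weight is that of \cite{CM}. The three kinds of models and the normal form conditions are from \cite{Ko1}, and the coefficients we inspect are, necessarily, those computed in \cite{Ko1,KZ}. Differentiating along Segre varieties, and proving convergence first on the Segre variety of the origin, are ideas of the reflection method as used in \cite{BER,M1}. The Baire argument is an easy case of theorems of Hartogs and Lelong type; see \cite{L,FM}. No result of these papers is assumed.

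Section 2 introduces the models and their symmetries. Section 3 contains the common part of the formal argument and treats generic models (Proposition \ref{p:gen}). The two exceptional models are treated in Section 4 (Proposition \ref{p:exc}). In Section 5 we prove convergence (Proposition \ref{p:conv}) and the equivalence theorem (Theorem \ref{t:main}).

\section{Hypersurfaces of finite type}

Let $M\subset\C^2$ be a real analytic hypersurface with defining function $r$ near $p\in M$.

\begin{definition}
The \emph{type} of $p$ is the supremum of the orders of vanishing of $r\circ\gamma$ at $0$, over all germs of holomorphic curves $\gamma$ with $\gamma(0)=p$ and $\gamma'(0)\ne0$.
\end{definition}

Type two means Levi nondegeneracy. Throughout, the type $k$ is finite and $k\ge3$. We use coordinates $(z,w)$, $w=u+iv$, and give $z,\bar z$ weight $1$ and $w,\bar w,u$ weight $k$.

\begin{lemma}\label{l:coord}
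In suitable holomorphic coordinates centered at $p$, the hypersurface is given by $v=F(z,\bar z,u)$, where $F(z,0,0)=0$ and
\begin{equation}\label{e:F}
F=P(z,\bar z)+\text{terms of weight}>k,\qquad
P=\sum_{j=1}^{k-1}a_jz^j\bar z^{k-j}\ne0,\quad a_{k-j}=\bar a_j .
\end{equation}
\end{lemma}

\begin{proof}
Let $p=0$ and write $r=r(Z,\bar Z)$. The smooth complex curve $r(Z,0)=0$, the Segre variety of $0$, is tangent to $M$ and does not depend on $r$ or on the coordinates. Choose coordinates in which it is $\{w=0\}$ and $T_0M=\{v=0\}$. Then $dF(0)=0$ and $F(z,0,0)=0$. So $F(z,\bar z,0)$ has no harmonic terms. It is not zero, since $M$ contains no complex curve through $0$. Let $P$ be its part of lowest degree $m$.

The curve $w=0$ has contact of order $m$ with $M$. Let $(z(t),w(t))$ be any regular curve through $0$. If $w(t)$ has order $j<m$, the contact has order $j$. Otherwise the part of degree $m$ of $v-F$ along the curve is a harmonic polynomial minus $P$ evaluated at $z'(0)t$, and this is not zero. Hence $m=k$, and \eqref{e:F} follows from $dF(0)=0$.
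\end{proof}

The hypersurface $v=P$ is the \emph{model}. Let $l\le k/2$ be the least index with $a_l\ne0$. A linear map
\begin{equation}\label{e:lin}
\lambda(z,w)=(\beta z,\delta w),\qquad \beta\in\C\setminus\{0\},\quad\delta\in\R\setminus\{0\},
\end{equation}
replaces $P$ by $\delta P(z/\beta,\bar z/\bar\beta)$. Each orbit of this action contains a finite, nonzero number of polynomials with $a_l=1$. We fix one of them, and always take $P$ to be this representative. For the \emph{circular} and the \emph{tubular} orbit the representatives are, respectively,
\[
P=|z|^k\quad(k=2l),\qquad\qquad P=\tfrac1k\bigl[(z+\bar z)^k-z^k-\bar z^k\bigr]\quad(l=1).
\]
All other models are called \emph{generic}. They have $l<k/2$, and any rule for choosing their representatives will do.

Let $H$ be the group of maps \eqref{e:lin} which preserve the model, enlarged in the circular case by its symmetries
\[
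\phi_\kappa(z,w)=\bigl(z(1+\kappa w)^{-1/l},\;w(1+\kappa w)^{-1}\bigr),\qquad\kappa\in\R .
\]
In that case every element of $H$ is uniquely a product $\phi_\kappa\circ\lambda$, and $\dim H=3$. In the other cases $\dim H=1$. For even $k$, only $\delta>0$ is listed in \cite{Ko1}. Negative $\delta$ has to be allowed, both in choosing $P$ (consider $-|z|^k$) and in $H$ (the map $(iz,-w)$ preserves $v=z^3\bar z+z\bar z^3$).

Let $\cF$ be the set of real formal series of the form \eqref{e:F} with a given $P$. A \emph{formal equivalence} from $F$ to $F^*$ is an invertible formal map $\Psi=(A(z,w),B(z,w))$, $\Psi(0)=0$, which pulls $v-F^*$ back to a multiple of $v-F$. Equivalently,
\begin{equation}\label{e:basic}
\im B=F^*(A,\bar A,\re B)\qquad\text{for } w=u+iF(z,\bar z,u).
\end{equation}
We then write $F^*=\Psi\cdot F$.

For $\mu>k$ let $\cV_\mu$ be the real vector space of pairs $X=(f,g)$ of weighted homogeneous polynomials in $(z,w)$, with $f$ of weight $\mu-k+1$ and $g$ of weight $\mu$. In the circular case we also require $\re g_{ww}(0)=0$. Let $\cT$ be the set of formal maps
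\[
T=\mathrm{id}+\sum_{\mu>k}X_\mu,\qquad X_\mu\in\cV_\mu .
\]
Elements of $H$ and of $\cT$ map $\cF$ to itself.

\begin{lemma}\label{l:factor}
Let $\Psi$ be a formal equivalence between series $F,F^*$ of the form \eqref{e:F}, with models $P,P^*$ of degrees $k,k^*$. Then $P=P^*$, and $\Psi=T\circ h$ for unique $T\in\cT$ and $h\in H$.
\end{lemma}

\begin{proof}
By the linear terms of \eqref{e:basic}, the linear part of $B$ is $\delta w$ with $\delta$ real. By invertibility, $\delta\neq0$ and $\beta=A_z(0)\ne0$. We may assume $k\le k^*$, and we use the weights of $F$. If $B(z,0)$ had order $j<k$, its leading term would give a nonzero term of weight $j$ on the left of \eqref{e:basic}, while all terms on the right would have larger weight. So $B=\delta w+\gamma z^k+\text{terms of weight}>k$. In weight $k$, \eqref{e:basic} says that $\delta P+\im\gamma z^k$ equals $P^*(\beta z,\bar\beta\bar z)$ if $k^*=k$, and equals $0$ if $k^*>k$. Since $P$ and $P^*$ are nonzero and have no harmonic terms, $k^*=k$, $\gamma=0$, and $P^*$ lies in the orbit of $P$. Thus $P^*=P$ and $\lambda=(\beta z,\delta w)\in H$.

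In the noncircular cases, $T=\Psi\circ\lambda^{-1}$ lies in $\cT$, and no other $\lambda$ has this property. In the circular case, composing on the right with $\phi_\kappa$ subtracts $\kappa$ from the coefficient of $w^2$ in the second component. So $\Psi\circ\lambda^{-1}\circ\phi_\kappa\in\cT$ for exactly one $\kappa$.
\end{proof}

\section{Normal forms for generic models}

Up to Definition \ref{d:gen} the model is arbitrary. Let $F^*=T\cdot F$ with $T\in\cT$. The terms of weight $\mu>k$ in \eqref{e:basic} give
\begin{equation}\label{e:rec}
F^*_\mu=L(X_\mu)+R_\mu,\qquad L(f,g)=\bigl(\im g-2\re(P_zf)\bigr)\big|_{w=u+iP},
\end{equation}
where $R_\mu$ depends only on $F$ and on the $X_\nu$, $F^*_\nu$ with $\nu<\mu$.

Normal forms are defined by conditions on the coefficients in the expansion $F-P=\sum Z_{ij}(u)z^i\bar z^j$. We use the same notation, and impose the same conditions, for the polynomial $L(X)$ in place of $F-P$. For every model the conditions will include
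\begin{equation}\label{e:common}
Z_{j0}=0,\qquad Z_{k-l+j,\,l}=0\qquad(j\ge1).
\end{equation}

\begin{lemma}\label{l:count}
Let normal form be defined by \eqref{e:common} and the following further real linear conditions, for each $n\ge1$: two in weight $k-1+kn$, and four in weight $k(n+1)$, or three if $n=1$ and the model is circular. Suppose that for all $\mu>k$ the only $X\in\cV_\mu$ for which $L(X)$ satisfies the conditions is $X=0$. Then every $F\in\cF$ is taken to normal form by exactly one $T\in\cT$.
\end{lemma}

\begin{proof}
For $j\ge1$, match the monomial $z^jw^n$ in $g$ with the coefficient of $u^n$ in $Z_{j0}$, and the monomial $z^{j+1}w^n$ in $f$ with the coefficient of $u^n$ in $Z_{k-l+j,l}$. This respects $\mu$. The unmatched unknowns are $(cw^n,0)\in\cV_{k-1+kn}$ and $(azw^n,bw^{n+1})\in\cV_{k(n+1)}$, where $n\ge1$. Hence the number of real conditions in weight $\mu$ is $\dim\cV_\mu$. The linear map which evaluates them on $L(X)$ is injective, and therefore bijective. By \eqref{e:rec} and induction on $\mu$, exactly one choice of the $X_\mu$ makes $F^*$ normal.
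\end{proof}

The next lemma uses only one monomial of $P$, namely $s=z^{k-l}\bar z^l$.

\begin{lemma}\label{l:edge}
Let $X=(f,g)\in\cV_\mu$ be nonzero, with $f(0,w)=0$, and let $L(X)$ satisfy \eqref{e:common}. Then $X=(azw^n,bw^{n+1})$ with $n\ge1$. The coefficient $e_m$ of $s^mu^{n+1-m}$ in $L(X)$ is given, with $d=k-2l$, by
\begin{align*}
e_0&=\im b, &
e_2&=-\tbinom{n+1}2\im b+kn\im a-idn\re a,\\
e_1&=(n+1)\re b-k\re a-id\im a, &
e_3&=\tbinom n2\bigl(k\re a-\tfrac{n+1}3\re b+id\im a\bigr).
\end{align*}
In particular, if $d\ne0$, then $e_1$ and $e_2$ do not both vanish.
\end{lemma}

\begin{proof}
Write $f=z\varphi(z,w)$. Since $P$ and $zP_z$ are divisible by $z\bar z$, the harmonic terms of $L(X)$ are those of $\im g(z,u)$. So \eqref{e:common} gives $g=g(w)$. Next,
\begin{equation}\label{e:lead}
P\equiv s,\qquad zP_z\equiv(k-l)s,\qquad\bar zP_{\bar z}\equiv ls\pmod{\bar z^{l+1}},
\end{equation}
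and therefore
\[
L(X)\equiv\im g(u)+s\bigl[\re g'(u)-(k-l)\varphi(z,u)-l\,\overline{\varphi(0,u)}\bigr]\pmod{\bar z^{l+1}}.
\]
Now \eqref{e:common} gives $\varphi=\varphi(w)$, so $X$ has the stated form.

It follows that $L(X)$ is a polynomial in $u$, $P$, $zP_z$ and $\bar zP_{\bar z}$. By \eqref{e:lead}, a product of $m$ of the last three is a multiple of $s^m$ plus terms of degree $mk$ divisible by $\bar z^{ml+1}$, and the latter are not powers of $s$. So we may substitute \eqref{e:lead}. Treating $s$ as a real variable, we get
\[
\sum_m e_ms^m=\im\bigl(b(1+is)^{n+1}\bigr)-ks\re\bigl(a(1+is)^n\bigr)-ids\im\bigl(a(1+is)^n\bigr),
\]
which gives the four formulas. If $d\ne0$ and $e_1=e_2=0$, the imaginary parts give $a=0$, and then the real parts give $b=0$.
\end{proof}

It will remain to show that $f(0,w)=0$. This is automatic unless $\mu=k-1+kn$ with $n\ge1$. In that case
\[
f=cw^n+c_1z^kw^{n-1}+\cdots,\qquad g=c_2z^{k-1}w^n+c_3z^{2k-1}w^{n-1}+\cdots .
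\]
Put $\Phi=-2cP_z-ic_2z^{k-1}$. Then
\begin{equation}\label{e:c}
L(X)=u^n\re\Phi-u^{n-1}\bigl[nP\im\Phi+2\re(c_1z^kP_z)-\im(c_3z^{2k-1})\bigr]+\cdots,
\end{equation}
where the omitted terms have degree at least $3k-1$ in $z,\bar z$.

For homogeneous polynomials of degree $k-1$ in $z,\bar z$, let $(\cdot\,,\cdot)$ be the Hermitian form in which the nonharmonic monomials are orthonormal and the harmonic terms are ignored. Put $Z_{k-1}=\sum_{i+j=k-1}Z_{ij}z^i\bar z^j$.

\begin{definition}\label{d:gen}
For a generic model, $F$ is in \emph{normal form} if it satisfies \eqref{e:common} and
\[
Z_{k-l,l}=Z_{2k-2l,2l}=0,\qquad (Z_{k-1},P_z)=0 .
\]
\end{definition}

\begin{proposition}\label{p:gen}
For a generic model, every $F\in\cF$ is taken to normal form by exactly one $T\in\cT$.
\end{proposition}

\begin{proof}
The number of conditions is as in Lemma \ref{l:count}. Let $X\in\cV_\mu$, with $L(X)$ satisfying them. Suppose that $c\ne0$ in \eqref{e:c}. The real polynomial $S=cP_z+\bar cP_{\bar z}$ satisfies $(S,P_z)=0$. By conjugation $(S,P_{\bar z})=0$, so $(S,S)=0$ and $S$ is harmonic. This says that $P_{z\bar z}$ is constant in the direction $c$, hence a real multiple of $(\im\bar cz)^{k-2}$. Then $P$ is a real multiple of $(\im\bar cz)^k$ up to harmonic terms, and the model is tubular, a contradiction.

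So $f(0,w)=0$. The conditions on $Z_{k-l,l}$ and $Z_{2k-2l,2l}$ say that $e_1=e_2=0$ in Lemma \ref{l:edge}, and $d\ne0$. Hence $X=0$.
\end{proof}

\section{Normal forms for exceptional models}

\begin{definition}
For the circular model, $F$ is in \emph{normal form} if it satisfies \eqref{e:common} and
\[
Z_{00}=Z_{ll}=Z_{2l,2l}=Z_{3l,3l}=0,\qquad Z_{2l,2l-1}=0 .
\]
\end{definition}

\begin{definition}
For the tubular model, $F$ is in \emph{normal form} if it satisfies \eqref{e:common} and
\[
Z_{k-1,1}=Z_{2k-2,2}=0,\qquad \re Z_{k-2,1}=\re Z_{k,k-1}=0 .
\]
\end{definition}

\begin{proposition}\label{p:exc}
For the circular and tubular models, every $F\in\cF$ is taken to normal form by exactly one $T\in\cT$.
\end{proposition}

\begin{proof}
The number of conditions is again as in Lemma \ref{l:count}; note that each $Z_{jj}$ is real, and that in the circular case $Z_{3l,3l}$ does not occur in weight $2k$. Let $X\in\cV_\mu$, with $L(X)$ satisfying the conditions.

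\emph{The circular model.} Here $P_z=lz^{l-1}\bar z^l$ and $l\ge2$. In \eqref{e:c}, the condition $Z_{k-1,0}=0$ gives $c_2=0$. The monomial $z^{2l}\bar z^{2l-1}$ then occurs only in $P\im\Phi$, and $Z_{2l,2l-1}=inl\bar c\,u^{n-1}$. So $c=0$.

If $X\ne0$, Lemma \ref{l:edge} applies with $d=0$ and $e_0=e_1=e_2=e_3=0$. The first three equations give $\im b=\im a=0$ and $ka=(n+1)b$. The fourth then gives $b=0$ if $n\ge2$. If $n=1$, then $b=0$ by the definition of $\cV_{2k}$. Hence $X=0$.

\emph{The tubular model.} Put $\sigma=(z+\bar z)^{k-1}$, so that $P_z=\sigma-z^{k-1}$. In \eqref{e:c},
\[
\Phi=-2c\sigma+(2c-ic_2)z^{k-1}.
\]
The condition $\re Z_{k-2,1}=0$ gives $c=iy$ with $y$ real, and then $Z_{k-1,0}=0$ gives $\Phi=-2iy\sigma$. Up to harmonic terms, the coefficient of $u^{n-1}$ in \eqref{e:c} is now
\[
2nyP\sigma-2\re(c_1z^kP_z).
\]
The conditions $Z_{2k-2,1}=0$ and $\re Z_{k,k-1}=0$ read
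\[
2ny=(k-1)c_1,\qquad 2nyC=\re c_1,
\]
where $C$ is the coefficient of $z^k\bar z^{k-1}$ in $P\sigma$. Both factors have nonnegative coefficients, and $z\bar z^{k-1}\cdot z^{k-1}$ contributes $1$. So $(k-1)C>1$, and $y=0$. Thus $f(0,w)=0$. Since $d\ne0$ and $e_1=e_2=0$, Lemma \ref{l:edge} gives $X=0$.
\end{proof}

\section{The equivalence problem and applications}

For $F\in\cF$, let $N(F)$ be the normalized series given by Proposition \ref{p:gen} or \ref{p:exc}. If $(M,p)$ is given by $F$ as in Lemma \ref{l:coord}, its \emph{normal form} is the class
\[
[M,p]=\{N(h\cdot F):h\in H\}.
\]
By Lemma \ref{l:factor}, this is the set of all series in normal form which are formally equivalent to $F$. So it does not depend on the coordinates, and it is recovered from any one of its members by applying the elements of $H$ and renormalizing. It is the class modulo $H$ of \cite{Ko1}.

\begin{theorem}\label{t:main}
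Let $M,M^*\subset\C^2$ be real analytic hypersurfaces which are Levi degenerate and of finite type at $p$ and $p^*$. Then $(M,p)$ and $(M^*,p^*)$ are locally biholomorphically equivalent if and only if $[M,p]=[M^*,p^*]$.
\end{theorem}

The proof needs a classical fact about plane curves, which we prove by the usual Newton substitution.

\begin{lemma}\label{l:branch}
Let $E(t,x)$ be a nonzero convergent series, and let $x(t)$ be a formal series with $x(0)=0$ and $E(t,x(t))=0$. Then $x(t)$ converges.
\end{lemma}

\begin{proof}
By Taylor's formula, not all $x$-derivatives of $E$ vanish on $x(t)$. Replacing $E$ by one of them, we may assume that $E_x(t,x(t))$ has finite order $m$. Write $x(t)=x_0(t)+t^{m+1}y(t)$, with $x_0$ a polynomial and $y(0)=0$. Then $E_x(t,x_0)$ has order $m$, and
\[
E(t,x_0+t^{m+1}Y)=E(t,x_0)+t^{m+1}E_x(t,x_0)Y+t^{2m+2}Y^2G(t,Y)
\]
with $G$ convergent. Putting $Y=y(t)$ shows that $t^{2m+2}$ divides $E(t,x_0)$. After division by $t^{2m+1}$, the implicit function theorem applies at $(0,0)$. Its convergent solution is the only formal one, so it is $y(t)$.
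\end{proof}

\begin{proposition}\label{p:conv}
Every formal equivalence between hypersurfaces as in Theorem \ref{t:main} converges.
\end{proposition}

\begin{proof}
Take coordinates as in Lemma \ref{l:coord} for both hypersurfaces. By Lemma \ref{l:factor} they have the same model. Write $\chi,\eta$ for $\bar z,\bar w$, and solve the equation of $M$ for $\eta$:
\[
\eta=Q(\chi,z,w)=w-2iP(z,\chi)+\text{terms of weight}>k .
\]
Since $F(z,0,0)=F(0,\chi,0)=0$, we have $Q(0,z,0)=Q(\chi,0,0)=0$. Define $Q^*$ in the same way for $M^*$.

Let $\Psi=(A,B)$ be the equivalence. Put $U=\bar A(\chi,Q)$ and $V=\bar B(\chi,Q)$, where the bar conjugates the coefficients. These are series in $(\chi,z,w)$, and
\[
Q^*\bigl(U,A(z,w),B(z,w)\bigr)=V .
\]
Setting $z=w=0$ gives $B(z,0)=0$. Hence $A_z(0)\neq0$, and $U_\chi(0)\ne0$. With $D=U_\chi^{-1}\partial_\chi$ and $Q^*_j=\partial_\chi^jQ^*$, we obtain
\begin{equation}\label{e:refl}
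Q^*_j(U,A,B)=D^jV\qquad(j\ge0).
\end{equation}

\emph{Step 1. The series $A(z,0)$, $A_w(z,0)$ and $B_w(z,0)$ converge.}
Let $\cR$ be the ring of formal series in $\chi,w$ whose coefficients are convergent series in $z$, with no common radius required. It is closed under differentiation, and under inversion of series which do not vanish at the origin. Since $Q(0,z,0)=0$, each coefficient of $U$ and $V$ is a polynomial in coefficients of $Q$. So $U$, $V$ and all $D^jV$ lie in $\cR$. Also $U(0,z,0)=0$.

Put $q(z)=Q^*_l(0,z,0)=-2i\,l!\,z^{k-l}+\cdots$. Taking $j=l$ and $\chi=w=0$ in \eqref{e:refl}, we see that $q(A(z,0))$ converges. By Lemma \ref{l:branch}, applied to $q(x)-q(A(t,0))$, so does $A(z,0)$.

Now differentiate \eqref{e:refl} in $w$ and put $\chi=w=0$. The derivatives of $Q_j^*$ are then evaluated at $(0,A(z,0),0)$, so they are convergent in $z$, as is $U_w$. It follows that
\[
(\partial_zQ^*_j)\,A_w(z,0)+(\partial_wQ^*_j)\,B_w(z,0)
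\]
converges. For $j=0$ the first coefficient is zero and the second has constant term $1$, so $B_w(z,0)$ converges. For $j=l$ the first coefficient is $q'(A(z,0))\ne0$, so $A_w(z,0)$ converges.

\emph{Step 2. For all but finitely many $c\in\C$, the series $(x(t),y(t))=\Psi(t,ct^k)$ converges.}
Let $c\ne0$ not be a critical value of the nonconstant polynomial $2iP(1,\xi)$. Then $2iP(1,\xi)=c$ has a simple root $\xi_0\ne0$. Since
\[
t^{-k}Q(t\xi,t,ct^k)=c-2iP(1,\xi)+O(t),
\]
the implicit function theorem gives a convergent $\chi(t)=\xi_0t+\cdots$ with $Q(\chi(t),t,ct^k)=0$. Along the curve $(\chi(t),t,ct^k)$ we have $V=0$ and
\[
U=\bar A(\chi,0)=:a(t),\qquad
DV=\frac{\bar B_\eta(\chi,0)\,Q_\chi}{\bar A_\chi(\chi,0)+\bar A_\eta(\chi,0)\,Q_\chi}=:b(t).
\]
Both series converge by Step 1, and $a(t)$ is not identically zero. For $j=0,1$, \eqref{e:refl} becomes
\[
Q^*(a,x,y)=0,\qquad Q^*_\chi(a,x,y)=b .
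\]
The equation $Q^*(\chi,z,w)=0$ has a convergent solution $w=\theta(\chi,z)$, of order $k$. So $y=\theta(a,x)$, and $K(a(t),x(t))=b(t)$, where
\[
K(\chi,z)=Q^*_\chi\bigl(\chi,z,\theta(\chi,z)\bigr)=-2iP_\chi(z,\chi)+\text{terms of degree}\ge k .
\]
Since $P_{z\chi}\ne0$, we have $K_z\ne0$. As $a(t)$ is nonconstant, $K(a(t),x)-b(t)$ is a nonzero convergent series in $(t,x)$. By Lemma \ref{l:branch}, $x(t)$ converges, and hence so does $y(t)$.

\emph{Step 3. The map $\Psi$ converges.}
Let $\sum\psi_{ij}z^iw^j$ be a component of $\Psi$. Its restriction to the curve $(t,ct^k)$ is $\sum_{\nu\ge1}p_\nu(c)t^\nu$, where
\[
p_\nu(c)=\sum_{i+kj=\nu}\psi_{ij}c^j,\qquad\deg p_\nu\le\nu .
\]
By Step 2, the closed sets $\{c:|p_\nu(c)|\le m^\nu\text{ for all }\nu\}$, $m=1,2,\dots$, cover all but finitely many points of $\C$. By Baire's theorem, one of them contains a disc $|c-c_0|\le\rho$. Expanding $p_\nu$ in powers of $c-c_0$ and using Cauchy's estimates, we get
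\[
|\psi_{ij}|\le m^\nu\sum_{n=0}^{\nu}\Bigl(\frac{1+|c_0|}{\rho}\Bigr)^n\le C^{\,\nu},\qquad\nu=i+kj,
\]
for a constant $C$. So $\Psi$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The class $[M,p]$ is nonempty and consists of all series in normal form which are formally equivalent to $(M,p)$. So two such classes are equal if and only if the hypersurfaces are formally equivalent. By Proposition \ref{p:conv}, this holds if and only if they are biholomorphically equivalent.
\end{proof}

The applications to symmetries in \cite{Ko1} also follow.

\begin{corollary}
The local automorphisms of $(M,p)$ are parametrized injectively by a subset of $H$. They thus depend on at most three real parameters, and on at most one if the model is not circular. The stability group of the model is $H$.
\end{corollary}

\begin{proof}
Fix a transformation $T_0$ of $F$ into normal form. For an automorphism $\Psi$, write $T_0\circ\Psi=T\circ h$ as in Lemma \ref{l:factor}. Then $T$ is the unique element of $\cT$ which normalizes $h\cdot F$, so $h$ determines $\Psi$. If $F=P$, take $T_0=\mathrm{id}$. Then $h\cdot P=P$ is already normal, so $T=\mathrm{id}$ and $\Psi=h$.
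\end{proof}

\end{document}
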